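\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\title{\bf Approximation of Riemannian groupoids by closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\rra}{\rightrightarrows}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\GL}{\mathrm{GL}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
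\newtheorem{definition}[lemma]{Definition}
\newtheorem*{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\numberwithin{equation}{section}

\begin{document}

\maketitle

\begin{abstract}
A sequence of closed Riemannian $n$-manifolds with bounded curvature and diameter subconverges to an $n$-dimensional Riemannian groupoid, or megafold. We determine which smooth Riemannian groupoids arise in this way, answering a question raised by Petrunin. The criterion is arithmetic: the groupoid defines a real point of an affine variety over $\Q$, and this point must be a limit of points carrying torsion-free lattices that become dense. As applications, we describe explicitly the limits of simply connected manifolds, and we show that in dimension seven the problem contains that of approximating real points of projective varieties by rational ones. In particular, it is undecidable.
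\end{abstract}

\section{Introduction}

Closed Riemannian $n$-manifolds with bounded sectional curvature and diameter may collapse to spaces of lower dimension, and the theory of Cheeger, Fukaya and Gromov \cite{CG,F88,CFG} describes how they do so. The Gromov--Hausdorff limit forgets the collapsed directions. These are retained by a finer limit, an $n$-dimensional \emph{Riemannian groupoid}, which is a pseudogroup of local isometries of an $n$-manifold taken up to equivalence. Such limits go back to Gromov \cite{Gr}. They were developed by Petrunin and Tuschmann \cite{PT} under the name of \emph{megafolds}, and by Lott \cite{L07,L10} in his work on the long-time behavior of the Ricci flow.

In his 2002 ICM address, Petrunin \cite[Sec.~1]{Pe} asks which Riemannian groupoids can be approximated by manifolds with bounded curvature and diameter. Two general necessary conditions are known. The Lie algebra $\fg$ of infinitesimal elements of the pseudogroup is nilpotent \cite{F88,CFG}, and if $\fg\neq 0$ then all isotropy groups have dimension less than $\dim\fg$, by a theorem of Naber and Tian \cite{NT}. It is stated in \cite{Pe}, without details, that nilpotency is sufficient. For approximation by closed manifolds this cannot hold as stated, since the second condition excludes the round $2$-sphere with its rotations about an axis. We will see that the two conditions together are still far from sufficient. The known constructions of collapsing metrics \cite{CG,F89,CR} start from a manifold that already carries a suitable structure. Here only the limit is given, and the manifolds have to be produced.

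This paper gives a necessary and sufficient condition. Let $\G$ be a Riemannian groupoid whose Lie algebra $\fg$ is nilpotent of dimension $k$. The orbit space of $\G$ on the orthonormal frame bundle is a closed $O(n)$-manifold $W$, and we denote its Borel construction by $\W$. The non-abelian $2$-cocycles on a finite model of $\W$, with values in a \emph{variable} nilpotent group of dimension $k$, form an affine variety $Z$ over $\Q$. The groupoid $\G$ defines a point $z(\G)\in Z(\R)$. A \emph{lattice} of a cocycle is a reduction of it to a lattice of the nilpotent group, and it is \emph{torsion-free} if the extensions that it induces of the isotropy groups of $W$ are torsion-free (Definition~\ref{def:lattice}). Our main result is Theorem~\ref{thm:main}:

\begin{introthm}
A Riemannian groupoid $\G$ is a limit of closed manifolds with bounded curvature and diameter if and only if $\fg$ is nilpotent and $z(\G)$ is a limit, in $Z(\R)$, of cocycles with torsion-free lattices that become dense. In this case the manifolds can be chosen to converge smoothly.
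\end{introthm}

In particular, the answer does not depend on the metric. When $\G$ has trivial isotropy, the condition says that $z(\G)$ lies in the closure of the set of rational points of $Z$ with integral traces (Corollary~\ref{cor:free}). One might hope to remove the reference to rational points. Our second result shows that this is impossible.

\begin{introthm}
For every projective variety $V$ over $\Q$ there are $7$-dimensional Riemannian groupoids $\G_x$, $x\in V(\R)$, with trivial isotropy and abelian Lie algebra, such that $\G_x$ is a limit of closed manifolds with bounded curvature and diameter if and only if $x$ lies in the closure of $V(\Q)$.
\end{introthm}

The groupoids are explicit, see Theorem~\ref{thm:universal}. By the recent negative solution of Hilbert's tenth problem over $\Q$ \cite{OAI,BB}, it follows that no algorithm recognizes the limits (Corollary~\ref{cor:undecidable}).

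For simply connected manifolds, a case singled out in \cite{Pe}, the arithmetic can be carried out completely. If $\W$ is simply connected and $\fg$ is abelian, then $z(\G)$ amounts to a linear \emph{period map} $H_2(\W;\R)\to\fg$. Theorem~\ref{thm:sc} contains the following statement.

\begin{introthm}
Let $k=\dim\fg\geq 1$. Then $\G$ is a limit of simply connected closed manifolds with bounded curvature and diameter if and only if the following hold:
\begin{enumerate}
\item[(1)] $\W$ is simply connected and $\fg$ is abelian;
\item[(2)] every isotropy group has dimension less than $k$;
\item[(3)] there are $k$ classes in $H^2(\W;\Z)$ whose restrictions, viewed as characters, embed every isotropy group in the torus $T^k$;
\item[(4)] $b_2(\W)\geq k$, and the period map is not an isomorphism.
\end{enumerate}
\end{introthm}

Necessity in the main theorem is derived from the fibration theorem of \cite{F88,CFG}. The main step for sufficiency is to show that every convergent sequence of cocycles is realized geometrically, although the isomorphism type of the nilpotent group may change along the sequence. The paper is organized as follows.

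\begin{itemize}
\item Section~\ref{sec:prelim} fixes our conventions and states the results that we quote.
\item Section~\ref{sec:cocycle} defines the variety $Z$ and the point $z(\G)$.
\item Section~\ref{sec:main} proves the main theorem.
\item Section~\ref{sec:arith} treats groupoids with trivial isotropy and their relation to rational points.
\item Section~\ref{sec:sc} treats the simply connected case.
\item The Appendix contains three elementary lemmas on nilpotent groups and lattices.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Riemannian groupoids}

A \textbf{Riemannian groupoid} $\G\rra X$ is the groupoid of germs of a pseudogroup of local isometries of a smooth, possibly disconnected, Riemannian $n$-manifold $(X,g)$. We use the same letter for the pseudogroup. We always assume the following properties, which all limits have:
\begin{itemize}
\item $\G$ is complete: any two points have neighborhoods $O,O'$ such that each germ in $\G$ with source in $O$ and target in $O'$ extends to an element of $\G$ defined on $O$;
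\item $\G$ is closed in the space of $1$-jets;
\item $X/\G$ is compact and connected.
\end{itemize}
Equivalence is generated by pullback along local isometries $X'\to X$ that meet every orbit.

Put $K=O(n)$, and let $P$ be the orthonormal frame bundle of $X$ with its usual metric. The pseudogroup $\G$ acts freely on $P$ and commutes with $K$, whose action we write on the left. We use the structure theory of Molino and Salem \cite{Sa}. It says that $W=P/\G$ is a closed $K$-manifold and that $f:P\to W$ is a submersion. Moreover, the Killing fields whose local flows lie in $\G$ form a locally constant sheaf of Lie algebras, and evaluation of their lifts at $p\in P$ is an isomorphism onto $\ker d_pf$. We call the stalk $\fg$ the \textbf{Lie algebra} of $\G$ and put $k=\dim\fg$. The isotropy groups of $\G$ are isomorphic to the stabilizers $K_w$, $w\in W$. The Borel construction
$$
\W=EK\times_K W
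$$
is connected.

\subsection{Convergence}

A \textbf{deck transformation} of a local diffeomorphism $\varphi:X\to M$ is a diffeomorphism $\psi$ between open subsets of $X$ with $\varphi\psi=\varphi$. The next definition is that of \cite{PT,Pe,L07}, written out for sequences of manifolds.

\begin{definition}\label{def:conv}
Closed connected Riemannian $n$-manifolds $(M_i,g_i)$ \textbf{converge} to $\G$ if, after replacing $\G$ by an equivalent groupoid, there are local diffeomorphisms $\varphi_i:X\to M_i$ such that:
\begin{enumerate}
\item[(C1)] $\varphi_i^*g_i\to g$ locally uniformly, and some compact subset of $X$ maps onto $M_i$ for all large $i$;
\item[(C2)] every element of $\G$ is locally a uniform limit of deck transformations of the $\varphi_i$, and every uniform limit of deck transformations along a subsequence belongs to $\G$.
\end{enumerate}
The convergence is \textbf{smooth} if $\varphi_i^*g_i\to g$ in $C^\infty_{\rm loc}$. We call $\G$ a \textbf{limit} if some sequence with uniformly bounded sectional curvature converges to it.
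\end{definition}

Condition (C1) bounds the diameters. By path lifting, a germ of a deck transformation between points of a fixed compact set extends to a ball whose radius is independent of $i$. Since deck transformations are isometries, in the smooth case the limits in (C2) are smooth limits.

We quote three results. The first is \emph{compactness}: a sequence with uniform bounds on the diameter, the curvature and all its covariant derivatives has a subsequence that converges smoothly to a Riemannian groupoid \cite[Sec.~5]{L07}. The second is \emph{smoothing}: if $|\sec g|\leq 1$, there is a metric $g'$ with $e^{-1}g\leq g'\leq eg$, $|\nabla^{g}-\nabla^{g'}|\leq 1$, and $|\nabla^j\mathrm{Rm}(g')|\leq A(n,j)$ for all $j$ \cite[Sec.~1]{CFG}.

For the third, suppose that $M_i\to\G$ smoothly, and let $F_i$ be the frame bundle of $M_i$. Polar decomposition identifies $g$-frames with $\varphi_i^*g_i$-frames, so we have $K$-equivariant local diffeomorphisms $\hat\varphi_i:P\to F_i$. The $F_i$ converge to $W$ in the equivariant Gromov--Hausdorff sense, with approximations $\hat\varphi_i(p)\mapsto f(p)$ for $p$ in a large compact set.

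\begin{theorem}[{\cite{F88}, \cite[Secs.~2--4 and App.~1]{CFG}}]\label{thm:CFG}
For large $i$ there are $K$-equivariant fibre bundles $f_i:F_i\to W$ with the following properties.
\begin{enumerate}
\item[(i)] The distance from $f_i$ to the given approximation and the intrinsic diameters of the fibres tend to $0$. Each covariant derivative of $f_i$ is bounded independently of $i$.
\item[(ii)] The fibres are nilmanifolds $\Lambda_i\backslash N_i$. The structure group and $K$ act on them by affine maps.
\item[(iii)] There are metrics on $F_i$, invariant under the local left action of $N_i$, whose difference from the original metrics tends to $0$ with all derivatives.
\end{enumerate}
\end{theorem}

\subsection{Nilpotent groups}

Let $R$ be a commutative $\Q$-algebra. A \textbf{nilpotent bracket} over $R$ is a Lie bracket $\mu$ on $R^k$ in which all brackets of length $k+1$ vanish. The Baker--Campbell--Hausdorff formula makes $R^k$ a group $N_\mu$, with identity element $0$, whose multiplication is polynomial in $(\mu,x,y)$. We write it multiplicatively. Besides $\Q$ and $\R$, we use the ring
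$$
\mathbf R=\{\text{convergent sequences of real numbers}\},
$$
with its evaluation maps $\mathbf R\to\R$ indexed by $i\in\mathbb N\cup\{\infty\}$.

Let $\mu_i\to\mu$ be real nilpotent brackets. We say that lattices $\Lambda_i\subset N_{\mu_i}$ \textbf{become dense} if $N_{\mu_i}=\Lambda_i\cdot B_{\varepsilon_i}$ for some $\varepsilon_i\to0$, where $B_\varepsilon\subset\R^k$ is the Euclidean ball. For Malcev's theory of lattices we refer to \cite[Ch.~II]{Ra}.

\section{The cocycle of a Riemannian groupoid}\label{sec:cocycle}

\subsection{Cocycles and extensions}

Fix a finite simplicial set $S$ with one vertex, together with a pointed map $|S|\to\W$ that is an isomorphism on $\pi_1$ and $\pi_2$. It exists because $\W$ has the homotopy type of a complex with finite skeleta.

Let $N$ be a discrete group, and let $A\subset\Aut(N)$ be a subgroup containing the inner automorphisms. An $(N,A)$-\textbf{cocycle} assigns an element $a\in A$ to each edge of $S$ and an element $c\in N$ to each triangle, trivial on degenerate simplices, so that
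\begin{equation}\label{eq:cocycle}
a_{01}a_{12}=\Ad(c_{012})\,a_{02},\qquad a_{01}(c_{123})\,c_{013}=c_{012}\,c_{023}
\end{equation}
on all triangles and tetrahedra. A \textbf{gauge transformation} assigns an element $n\in N$ to each edge, trivial on the degenerate edge, and acts by
$$
a_{01}\mapsto\Ad(n_{01})a_{01},\qquad c_{012}\mapsto n_{01}\,a_{01}(n_{12})\,c_{012}\,n_{02}^{-1}.
$$

\begin{definition}
We denote by $Z$ the affine variety over $\Q$ whose $R$-points are the triples $(\mu,a,c)$, where $\mu$ is a nilpotent bracket on $R^k$ and $(a,c)$ is an $(N_\mu,\Aut_R(\mu))$-cocycle.
\end{definition}

Choose a finite cover of $W$ by contractible open sets $U_\nu$, with the base point in one of them. Let $U$ be their disjoint union, and let $\cH\rra U$ be the pullback of the action groupoid $K\ltimes W$. We write its arrows as $h=(\kappa,u)$, suppressing the index of the target $\kappa u$.

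An $(N,A)$-\textbf{extension} is a topological groupoid $\E\rra U$ with a surjective morphism $\E\to\cH$ that is a covering map and has kernel $U\times N$, such that conjugation by each $e\in\E$ is an element $\alpha_e\in A$. Isomorphisms of extensions are required to be the identity on $\cH$ and on the copy of $N$ at the base point. Both cocycles and extensions can be pushed forward along morphisms of crossed modules $(N\to A)\to(N'\to A')$.

\begin{proposition}\label{prop:class}
Isomorphism classes of $(N,A)$-extensions correspond bijectively to gauge classes of $(N,A)$-cocycles, compatibly with push-forward.
\end{proposition}

\begin{proof}
This is the standard classification of locally constant gerbes. A gerbe on the stack $[W/K]$ with structure crossed module $N\to A$ has an object over each contractible set $U_\nu$, unique up to isomorphism, and the arrows between these objects form an extension. So extensions are the same as pointed gerbes. On manifolds, such gerbes are classified by maps to the classifying space $B(N\to A)$ \cite{Br,BS}. By descent along the nerve of $\cH$, pointed gerbes on $[W/K]$ are classified by pointed homotopy classes of maps $\W\to B(N\to A)$. The target is a $2$-type, so we may replace $\W$ by $|S|$. Finally, pointed maps from $S$ to the nerve of the crossed module are cocycles, and pointed homotopies are gauge transformations \cite{BBF}. Each step is natural.
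\end{proof}

\begin{definition}\label{def:lattice}
A \textbf{lattice} of $z=(\mu,a,c)\in Z(\R)$ consists of a lattice $\Lambda\subset N_\mu$ and a $(\Lambda,\Aut\Lambda)$-cocycle that is gauge equivalent to $(a,c)$ in $N_\mu$. It is \textbf{torsion-free} if the isotropy groups of the corresponding extension $\cL$ are torsion-free.
\end{definition}

By Proposition~\ref{prop:class}, $\cL$ embeds as an open subgroupoid in the extension $\E$ defined by $z$. Conversely, an open subgroupoid of $\E$ that maps onto $\cH$ and meets the kernel in lattices gives a lattice of $z$. Torsion-freeness is a topological condition. It says that for every finite cyclic subgroup $C$ of a stabilizer $K_w$, the extension of $C$ by $\Lambda$ obtained by pullback along $BC\to\W$ is torsion-free.

\subsection{Models}

\begin{definition}
A \textbf{model} is an $(N_\mu,\Aut(\mu))$-extension $\E$, for a real nilpotent bracket $\mu$, with a smooth map $r:\E\to N_\mu$ such that
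\begin{equation}\label{eq:r}
r(n)=n\ \text{ on the kernel},\qquad r(ee')=\alpha_e(r(e'))\,r(e).
\end{equation}
\end{definition}

Here $\E$ has the smooth structure of a covering of $\cH$. A model acts on $Q=U\times\R^k$: if $e$ lies over $(\kappa,u)$, then
\begin{equation}\label{eq:action}
e\cdot(u,x)=(\kappa u,\ \alpha_e(x)\,r(e)).
\end{equation}
The kernel acts by left translations. Thus an element over a given $h\in\cH$ is determined by its effect on one point. A local section of $\E\to\cH$ gives a family of local diffeomorphisms of $Q$ parametrized by $\kappa$. The section through the units gives a local action of $K$ on $Q$.

\begin{lemma}\label{lem:model}
Suppose that $\fg$ is nilpotent. For a suitable cover $U$ there are a model $(\E,r)$, a ball $B\subset\R^k$, and a local diffeomorphism $\chi:U\times B\to P$ over $W$ with the following property. The maps $p\mapsto\gamma\kappa p$, with $\gamma\in\G$ and $\kappa\in K$, are given in the charts $\chi$ exactly by the local sections of $\E$.

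The gauge class of $\E$, up to a change of basis of $\R^k$, depends only on the $K$-equivariant topological equivalence class of the pseudogroup $\G$ on $P$.
\end{lemma}

\begin{proof}
Take small balls $U_\nu$ with sections $\sigma_\nu$ of $f$ defined near their closures. Trivialize the sheaf of Killing fields near the image of each $\sigma_\nu$, using a fixed basis of $\fg$. Let $\chi(u,x)$ be the image of $\sigma_\nu(u)$ under the time-one flow of $x$. For small $B$ this is an open embedding on each $U_\nu\times B$, and it identifies $\fg$ with the right-invariant vector fields of a group $N_\mu$. In particular, the germ of the left translation from $(u,0)$ to $(u,x)$ belongs to $\G$ for every $x\in B$.

The maps $\gamma\kappa$ preserve the sheaf and cover $\kappa$. In the charts they therefore have the form
$$
(u,x)\mapsto(\kappa u,\ \alpha(x)\,r(\kappa,u)),
$$
with $\alpha\in\Aut(\mu)$ locally constant. Let $\E$ consist of the germs, at points of $\cH$, of these families and of their compositions with arbitrary left translations. For $h=(\kappa,u)$ from $U_\nu$ to $U_{\nu'}$ there is exactly one germ $\gamma$ taking $\kappa\sigma_\nu(u)$ to $\sigma_{\nu'}(\kappa u)$. So $N_\mu$ acts simply transitively on the fibres of $\E\to\cH$, and this map is a covering. Composition of germs gives \eqref{eq:r}.

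For the last assertion, note that the elements of $\G$ near the identity on a small ball form a local topological group, and that it determines $N_\mu$. The construction of $\E$ makes sense for continuous sections $\sigma_\nu$. For two choices of charts over $U_\nu$, the germs of transition maps form a covering of $U_\nu$, as above. It has a section because $U_\nu$ is contractible, and conjugation by these sections identifies the two extensions. Two covers are compared through their union.
\end{proof}

We denote by $z(\G)\in Z(\R)$ any cocycle representing $\E$. A fixed gauge transformation or change of basis acts on $Z(\R)$ by a homeomorphism, so this choice will not matter.

\begin{definition}\label{def:modelconv}
Models $(\E_i,r_i)$ \textbf{converge} to $(\E,r)$ if there is an extension $\E_{\mathbf R}$, for a nilpotent bracket over $\mathbf R$, whose evaluations are the $\E_i$ and $\E_\infty=\E$, and if
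$$
r_i\circ e_i\longrightarrow r\circ e_\infty\quad\text{in } C^\infty_{\rm loc}
$$
for every local section $(e_i)$ of $\E_{\mathbf R}$.
\end{definition}

\begin{remark}\label{rem:conv}
Suppose that $\mu_i\to\mu$, and that near each point of $\cH$ there are sections $e_i$ of $\E_i$ and $e$ of $\E$ with $\alpha_{e_i}\to\alpha_e$ and $r_i\circ e_i\to r\circ e$ smoothly. Then the models converge. Indeed, let $\E_{\mathbf R}$ consist of the sequences of elements of the $\E_i$, over a common $h$, on which the values of $r_i$ converge. Locally these are the sequences $(n_ie_i(h))$ with $(n_i)$ convergent, and they form a groupoid by \eqref{eq:r}.
\end{remark}

Let $(\E,r)$ be a model and $\cL\subset\E$ a lattice. The quotient of $Q$ by the arrows of $\cL$ with $\kappa=1$ is a closed manifold $F(\cL)$. It is a bundle over $W$ with fibre $\Lambda\backslash N_\mu$, and the remaining arrows induce an action of $K$ on it.

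\begin{lemma}\label{lem:free}
The action of $K$ on $F(\cL)$ is free if and only if $\cL$ is torsion-free.
\end{lemma}

\begin{proof}
The lattice $\Lambda$ acts freely on $N_\mu$. Hence the stabilizer in $K$ of the class of $(u,x)$ is isomorphic to the stabilizer of $x$ in the isotropy group $\cL_u$. If this compact Lie group is nontrivial, it has torsion. Conversely, an element of finite order of $\cL_u$ fixes the barycenter of any of its orbits in $N_\mu$, by Lemma~\ref{lem:bary}.
\end{proof}

When the action is free, $M(\cL)=F(\cL)/K$ is a closed manifold, homotopy equivalent to $EK\times_KF(\cL)$. The latter space fibres over $\W$ with fibre $\Lambda\backslash N_\mu$, and this fibration is the one classified by the cocycle of $\cL$. So $M(\cL)$ is connected, and there is an exact sequence
\begin{equation}\label{eq:pi1}
\pi_2(\W)\longrightarrow\Lambda\longrightarrow\pi_1(M(\cL))\longrightarrow\pi_1(\W)\longrightarrow1 .
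\end{equation}

\section{Limits of closed manifolds}\label{sec:main}

\subsection{The main theorem: characterization of limits}

\begin{theorem}\label{thm:main}
For a Riemannian groupoid $\G$ the following are equivalent:
\begin{enumerate}
\item[(a)] $\G$ is a limit;
\item[(b)] some sequence of closed manifolds converges smoothly to $\G$;
\item[(c)] $\fg$ is nilpotent, and $z(\G)$ is the limit of points $z_i\in Z(\R)$ with torsion-free lattices $\Lambda_i$ that become dense.
\end{enumerate}
The manifolds in (b) can be taken to be the $M(\cL_i)$ for the lattices in (c). Conversely, every sequence as in (a) has a subsequence whose terms are homotopy equivalent to manifolds of this form.
\end{theorem}

The proof rests on the next three propositions, which are proved in Sections~\ref{subsec:nec}--\ref{subsec:constr}. In all of them $(\E,r)$ is the model of $\G$.

\begin{proposition}\label{prop:nec}
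If $M_i\to\G$ smoothly, then $\fg$ is nilpotent. Along a subsequence there are models $(\E_i,r_i)\to(\E,r)$ with lattices $\cL_i$ that become dense, such that $F(\cL_i)$ is the frame bundle of $M_i$.
\end{proposition}

\begin{proposition}\label{prop:deform}
Let $\E_{\mathbf R}$ be an extension over $\mathbf R$ with $\E_\infty=\E$. Then its evaluations $\E_i$ can be made into models $(\E_i,r_i)$ that converge to $(\E,r)$.
\end{proposition}

\begin{proposition}\label{prop:constr}
Let $(\E_i,r_i)\to(\E,r)$, and let $\cL_i\subset\E_i$ be torsion-free lattices that become dense. Then the manifolds $M(\cL_i)$ have metrics with which they converge smoothly to $\G$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It is clear that (b) implies (a).

\smallskip
\noindent\textbf{(c) implies (b).} The sequence $(z_i)$ is a point of $Z(\mathbf R)$. By Proposition~\ref{prop:class} it defines an extension $\E_{\mathbf R}$. By naturality, $\E_\infty\cong\E$ and each $\E_i$ contains the given lattice $\cL_i$. The isomorphism $\E_\infty\cong\E$ acts on the kernel over each $U_\nu$ by a constant automorphism of $\mu$. Composing the charts $\chi$ with these automorphisms, we may assume that $\E_\infty=\E$. Now apply Propositions~\ref{prop:deform} and \ref{prop:constr}.

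\smallskip
\noindent\textbf{(a) implies (c).} Suppose first that the convergence is smooth. Proposition~\ref{prop:nec} gives an extension over $\mathbf R$, and hence a convergent sequence of cocycles whose limit represents $\E$. Their lattices are torsion-free by Lemma~\ref{lem:free}, because $K$ acts freely on a frame bundle.

In general, let $g_i'$ be smoothings of the metrics $g_i$. A subsequence of $(M_i,g_i')$ converges smoothly to a groupoid $\G'\rra (X',g')$, through maps $\varphi'_i$, and $\G'$ satisfies (c). The metrics $\varphi_i'^*g_i$ are locally bounded in $C^1$, so they subconverge to a locally Lipschitz $\G'$-invariant metric $g''$.

Apply the Arzel\`a--Ascoli theorem to the deck transformations of $\varphi_i\sqcup\varphi_i'$. They subconverge to a pseudogroup of local isometries of $(X\sqcup X',\,g\sqcup g'')$. This pseudogroup restricts to $\G$ and $\G'$, and by (C1) both $X$ and $X'$ meet all its orbits. Isometries between H\"older continuous metrics are $C^1$ \cite{Ta}, so its elements act on frames. Polar decomposition identifies $g''$-frames with $g'$-frames, compatibly with $\G'$ and $K$. Thus the pseudogroups $\G$ and $\G'$ on their frame bundles are $K$-equivariantly topologically equivalent. By Lemma~\ref{lem:model}, condition (c) passes from $\G'$ to $\G$, with the same lattices.
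\end{proof}

\subsection{Proof of Proposition~\ref{prop:nec}}\label{subsec:nec}

Apply Theorem~\ref{thm:CFG}, and equip $F_i$ with the metric in (iii). By (i), $f_i\hat\varphi_i\to f$ smoothly. Let $\fn_i$ be the locally constant sheaf of fibrewise right-invariant vector fields on $F_i$. It has rank $k$ and consists of Killing fields.

\smallskip
\noindent\textbf{Step 1.} \emph{There is a constant $C$ such that $|\nabla\xi|\leq C|\xi|$ pointwise, for all local sections $\xi$ of all $\fn_i$.}

If $Y$ is normal to the fibres, then $\langle\nabla_{Y'}\xi,Y\rangle=-\langle\xi,\nabla_{Y'}Y\rangle$ for every $Y'$. The right side is controlled by the first derivative of the distribution $\ker df_i$, which is uniformly bounded. As $\nabla\xi$ is skew-symmetric, it remains to bound its part along a fibre. A left-invariant field $Y$ commutes with $\xi$, so $\nabla_Y\xi=\nabla_\xi Y$ in the fibre. This is controlled by the structure constants in a left-invariant orthonormal frame. For a nilpotent group, the sum of the squares of these constants is $-4$ times the scalar curvature. The scalar curvature of the fibres is bounded by the Gauss equation, and the claim follows.

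\smallskip
\noindent\textbf{Step 2.} \emph{The sheaves $\fn_i$ subconverge to $\fg$.}

Take small balls $U_\nu$ and sections $\sigma_\nu$ of $f$ near their closures, with images in simply connected, relatively compact open sets $O_\nu\subset P$. There are sections $\sigma_{\nu,i}\to\sigma_\nu$ of $f_i\hat\varphi_i$. Choose bases of $(\hat\varphi_i^*\fn_i)(O_\nu)$ whose values at one point converge to a basis of $\ker df$. A Killing field is determined by its $1$-jet through a linear differential equation. So by Step 1 these bases subconverge smoothly, and the limit fields are pointwise independent. They span a nilpotent Lie algebra $\fn_\infty$, and the brackets $\mu_{\nu,i}$ converge to its bracket.

Define charts $\chi_i$ and $\chi$ on $U_\nu\times B$ by flowing from $\sigma_{\nu,i}$ and $\sigma_\nu$ along these fields. For small $B$ they are open embeddings, and $\chi_i\to\chi$ smoothly. The map $\hat\varphi_i\chi_i$ extends to the universal covering
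\begin{equation}\label{eq:cover}
U_\nu\times N_{\mu_{\nu,i}}\longrightarrow f_i^{-1}(U_\nu),
\end{equation}
whose deck group is a lattice $\Lambda_{\nu,i}$ acting by left translations. The brackets and metrics converge and the diameters of the fibres tend to $0$. Hence these lattices become dense.

Every small $x\in\R^k$ is therefore a limit of elements $\lambda_i\in\Lambda_{\nu,i}$. In the chart $\chi_i$, left translation by $\lambda_i$ is a deck transformation of $\hat\varphi_i$, so locally it is the lift of a deck transformation of $\varphi_i$. By (C2), left translation by $x$ in the chart $\chi$ belongs to $\G$. This gives $\fn_\infty\subset\fg$, and equality holds because both have dimension $k$. In particular $\fg$ is nilpotent, and $\chi$ is a system of charts as in Lemma~\ref{lem:model}.

\smallskip
\noindent\textbf{Step 3.} \emph{The models converge.}

Let $\cL_i$ be the groupoid of germs, at points of $\cH$, of the lifts of the $K$-action on $F_i$ to the coverings \eqref{eq:cover}. By Theorem~\ref{thm:CFG}(ii) these lifts have the form \eqref{eq:action}. Let $\E_i$ consist of their compositions with left translations. Then $F(\cL_i)=F_i$.

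Let $h=(\kappa_0,u_0)$ be an arrow from $U_\nu$ to $U_{\nu'}$. Let $\gamma\in\G$ take $\kappa_0\sigma_\nu(u_0)$ to $\sigma_{\nu'}(\kappa_0u_0)$, and choose deck transformations $\psi_i\to\gamma$ by (C2), with lifts $\hat\psi_i$ to $P$. For $(\kappa,u)$ in a fixed neighborhood of $h$, the maps $\chi_i^{-1}\hat\psi_i\,\kappa\,\chi_i$ define sections of $\cL_i$, and they converge smoothly to $\chi^{-1}\gamma\,\kappa\,\chi$.

In particular, the induced isomorphisms from $\mu_{\nu,i}$ to $\mu_{\nu',i}$ converge to an isomorphism. Since $W/K$ is connected, any two components of $U$ are joined by a chain of such arrows. Transporting the bases along a spanning tree, we may assume that $\mu_{\nu,i}$ is independent of $\nu$. Remark~\ref{rem:conv} completes the proof. \qed

\subsection{Proof of Proposition~\ref{prop:deform}}

We adapt the averaging that proves the vanishing of the cohomology of proper groupoids \cite{Cr}. Haar measure on $K$ and a partition of unity subordinate to $(U_\nu)$ give a smooth left-invariant family of compactly supported probability measures $\lambda^u$ on the target fibres of $\cH$.

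Call a smooth map $s:\E_i\to N_{\mu_i}$ \emph{equivariant} if $s(ne)=n\,s(e)$ for $n$ in the kernel. We write $s_i\to r$ for convergence along the local sections of $\E_{\mathbf R}$, as in Definition~\ref{def:modelconv}.

\smallskip
\noindent\textbf{Step 1.} \emph{There are equivariant maps $s_i\to r$.}

Take a locally finite cover of $\cH$ by domains of sections $(e^j_i)$ of $\E_{\mathbf R}$, with a subordinate partition of unity $(\tau_j)$. Over the $j$-th domain put
$$
s_i^j(n\,e_i^j(h))=n\cdot r(e^j_\infty(h)),
$$
where the product is taken in $N_{\mu_i}$. These maps are equivariant and converge to $r$. Let $s_i$ be their barycenter with weights $\tau_j$. By Lemma~\ref{lem:bary}, $s_i$ is equivariant and $s_i\to r$.

\smallskip
\noindent\textbf{Step 2.} \emph{Correction of an equivariant map.}

Fix $i$ and drop it from the notation. For equivariant $s$ put
$$
T_e(x)=\alpha_e(x)s(e),\qquad \beta_h=\Ad(s(e))^{-1}\alpha_e,\qquad D(h,h')=s(ee')^{-1}\alpha_e(s(e'))\,s(e),
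$$
where $e,e'$ lie over $h,h'$. By equivariance, $\beta$ and $D$ do not depend on the lifts $e,e'$. We have
$$
T_e(xy)=T_e(x)\beta_h(y),\qquad T_eT_{e'}(x)=T_{ee'}(x)D(h,h').
$$
Computing $T_eT_{e'}T_{e''}$ in two ways gives
\begin{equation}\label{eq:D}
D(hh',h'')\,D(h,h')=D(h,h'h'')\,\beta_h(D(h',h'')).
\end{equation}
Using the linear structure of $\R^k$, define
$$
b(h)=\int D(h,h'')\,d\lambda^{u}(h''),\qquad \tilde s(e)=s(e)\,b(h)^{-1},
$$
where $u$ is the source of $h$. The map $\tilde s$ is equivariant, and its defect is
$$
\tilde D(h,h')=b(hh')\,D(h,h')\,\beta_h(b(h'))^{-1}\,b(h)^{-1}.
$$

Let $\fn^{(1)}\supset\fn^{(2)}\supset\cdots$ be the lower central series, and suppose that $D$ takes values in $\fn^{(m)}$. Then so does $b$. Modulo $\fn^{(m+1)}$, equation \eqref{eq:D} is additive, and integrating it over $h''$ gives
$$
b(hh')+D(h,h')\equiv b(h)+\beta_h(b(h')).
$$
Thus $\tilde D$ takes values in $\fn^{(m+1)}$. After $k$ corrections the defect vanishes, and the resulting map satisfies \eqref{eq:r}.

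\smallskip
\noindent\textbf{Step 3.} \emph{Convergence.}

Let $r_i$ be the result of correcting $s_i$ exactly $k$ times. The lower central series may jump with $i$, but it does not occur in the formula for the correction. That formula involves only the group law, which is polynomial in $\mu_i$, and integration against fixed measures. If $s_i\to r$, then $D_i\to0$ in $C^\infty_{\rm loc}$, because $r$ has zero defect. Hence $b_i\to0$ and $\tilde s_i\to r$. It follows that $r_i\to r$. \qed

\subsection{Proof of Proposition~\ref{prop:constr}}\label{subsec:constr}

The lattices are assumed to become dense at the base point. We first check that they do so over every $U_\nu$. Let $(e_i)\in\E_{\mathbf R}$ have its source in a component where this holds. Then there are $n_i\to0$ with $e_in_i\in\cL_i$. The convergent automorphisms $\alpha_{e_in_i}$ carry the lattices at the source to those at the target, which therefore become dense. The claim follows by connectedness.

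Write $M_i=M(\cL_i)$, and let $p_i:Q\to M_i$ be the projection.

\smallskip
\noindent\textbf{The metrics.} Pull back the metric of $P$ by $\chi$ and extend it by left invariance. This gives a metric $G$ on $Q$, invariant under the local diffeomorphisms defined by $\E$.

For any bracket, left-invariant metrics on $Q$ are the same as inner products on the vector bundle $TQ|_{U\times\{0\}}$. The $i$-th model defines a representation $\theta_i$ of $\cH$ on this bundle. Namely, $\theta_i(h)$ is the derivative, with $\kappa$ fixed, of the local diffeomorphism given by the section through the unique element $e$ over $h$ with $r_i(e)=0$. These representations converge smoothly to that of $(\E,r)$, which preserves $G$. The averages
$$
G_i(u)=\int(\theta_i(h)^{-1})^*G\ d\lambda^u(h)
$$
are $\theta_i$-invariant and converge smoothly to $G$. So they define $K$-invariant metrics on $F(\cL_i)$. Let $g_i$ be the quotient metric on $M_i$.

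\smallskip
\noindent\textbf{The maps $\varphi_i$.} The local $K$-actions on $Q$ of the models converge smoothly. Through a point $(u,0)$ choose a small $n$-disc in $U\times B$ whose closure is transverse to the local $K$-orbits of the limit model. For large $i$ it is also transverse to those of the $i$-th model. By the inverse function theorem, the local orbits through the concentric disc of half the radius cover a neighborhood $U'\times B'$ of $(u,0)$ that is independent of $i$.

Choose finitely many such discs so that the $K$-translates of the sets $U'$ cover $W$. Let $j:X_0\to Q$ be their disjoint union. The composition of $\chi j$ with the projection $P\to X$ is a local diffeomorphism that meets every orbit, and we replace $\G$ by its pullback to $X_0$. Put $\varphi_i=p_ij$. This is a local diffeomorphism. The metric $\varphi_i^*g_i$ is the pullback by $j$ of the part of $G_i$ orthogonal to the local orbits, so it converges smoothly to $g$.

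By density, $U'\times B'$ maps onto the whole part of $F(\cL_i)$ over $U'$ for large $i$. Hence the closed half-discs map onto $M_i$, and (C1) holds.

\smallskip
\noindent\textbf{The deck transformations.} Let $u(y)$ be the $U$-component of $j(y)$. The deck transformations of $\varphi_i$ are locally the maps $\psi$ that satisfy
\begin{equation}\label{eq:deck}
j(\psi(y))=e(\kappa(y),u(y))\cdot j(y),
\end{equation}
where $e$ is a local section of $\cL_i$ and $\kappa$ is a smooth function. By Lemma~\ref{lem:model}, the elements of $\G$ have the same description with $\E$ in place of $\cL_i$. Transversality of $j$ allows us to solve \eqref{eq:deck} for $(\psi,\kappa)$ by the implicit function theorem, and the solution depends continuously on the family of maps defined by $e$.

Let an element of $\G$ be given by a section $e$ of $\E$, and lift $e$ to a section $(e_i)$ of $\E_{\mathbf R}$. By density there are $n_i\to0$ such that $n_ie_i$ is a section of $\cL_i$. The corresponding deck transformations converge to the given element.

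Conversely, suppose that deck transformations $\psi_i$ converge along a subsequence near a point $y$. At $y$ they are given by elements $e_i'\in\cL_i$ over arrows $h_i$. Since $K$ is compact, we may assume that $h_i\to h$. Write $e'_i=n_ie_i(h_i)$, where $(e_i)$ is a section of $\E_{\mathbf R}$ near $h$. Evaluating \eqref{eq:deck} at $y$ shows that $n_i$ converges, say to $n$. Near $y$, the limit of the $\psi_i$ is then the element of $\G$ defined by $ne_\infty$. This proves (C2). \qed

\section{Limits and rational points}\label{sec:arith}

\subsection{Groupoids with trivial isotropy}

Call $(\mu,a,c)\in Z(\Q)$ \textbf{arithmetic} if every element of the group generated by the values of $a$ has integral trace.

\begin{corollary}\label{cor:free}
A Riemannian groupoid with trivial isotropy groups is a limit if and only if $\fg$ is nilpotent and $z(\G)$ lies in the closure of the set of arithmetic points of $Z$.
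\end{corollary}

\begin{proof}
Here $K$ acts freely on $W$, so every lattice is torsion-free.

Suppose that $z\in Z(\R)$ has a lattice $\Lambda$. After a gauge transformation and a change to a basis contained in $\Lambda$, the point $z$ is rational, by Malcev's theorem. It is then arithmetic, because the values of $a$ preserve the additive lattice spanned by $\Lambda$. Approximate the inverse change of basis and gauge transformation by rational ones. This does not affect traces, since inner automorphisms act trivially on the quotients of the lower central series. So $z$ is a limit of arithmetic points.

Conversely, an arithmetic point has a sequence of lattices that become dense, by Lemma~\ref{lem:lattice}. Now apply Theorem~\ref{thm:main}.
\end{proof}

\subsection{Universality and undecidability}

Let $Y$ be a closed connected manifold with fundamental group $\pi$, and let $\rho:\pi\to\GL_k(\R)$ be a representation. A metric on $Y$ and an inner product on the flat bundle of $\rho$ give a metric on $\tilde Y\times\R^k$. The group $\R^k\rtimes_\rho\pi$ acts on this space freely, properly and isometrically. Its germs form a Riemannian groupoid $\G_\rho$ with trivial isotropy and abelian Lie algebra, and $\W\simeq Y$. Taking the sections $\sigma_\nu$ over $\tilde Y\times\{0\}$, we see that
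$$
z(\G_\rho)=(0,\rho,0).
$$

The group in the next proof imitates the realization of projective varieties by representations of a quiver with three vertices, see \cite{Re} and the references there.

\begin{theorem}\label{thm:universal}
Let $V$ be a projective variety over $\Q$. There are a closed $4$-manifold $Y$ and representations $\rho_x:\pi_1(Y)\to\GL_3(\R)$, given by integer polynomials in homogeneous coordinates of $x\in V(\R)$, such that $\G_{\rho_x}$ is a limit if and only if $x$ lies in the closure of $V(\Q)$.
\end{theorem}

\begin{proof}
After a Veronese embedding, $V\subset\mathbb P^m$ is cut out by finitely many quadrics $\sum q_{jl}x_jx_l$ with integer coefficients. Let $\pi$ be generated by commuting involutions $\delta_0,\delta_1,\delta_2$ and elements $u_j,v_j$, $0\leq j\leq m$, subject to
\begin{gather}
[\delta_2,u_j]=[\delta_0,v_j]=1,\qquad \delta_1u_j\delta_1=u_j^{-1},\qquad \delta_1v_j\delta_1=v_j^{-1},\label{eq:rel1}\\
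[u_j,v_l]=[u_l,v_j],\qquad \prod_{j,l}[u_j,v_l]^{q_{jl}}=1\quad\text{for each quadric},\label{eq:rel2}
\end{gather}
with the products taken in a fixed order. Let $Y$ be the closed $4$-manifold with fundamental group $\pi$ obtained from this presentation by surgery. Index the coordinates of $\R^3$ by $0,1,2$. Let $\rho_x(\delta_a)$ change the sign of the $a$-th coordinate, and put
$$
\rho_x(u_j)=1+x_jE_{01},\qquad\rho_x(v_j)=1+x_jE_{12}.
$$
Since $\rho_x([u_j,v_l])=1+x_jx_lE_{02}$, this is a representation. Its matrices are triangular with diagonal entries $\pm1$. So $(0,\rho_x,0)$ is arithmetic when the coordinates of $x$ are rational. Rescaling the coordinates conjugates $\rho_x$ by a diagonal matrix. The ``if'' part now follows from Corollary~\ref{cor:free}.

For the converse, let $(\mu,a,c)$ be an arithmetic point very close to $(0,\rho_x,0)$. We must find a point of $V(\Q)$ close to $x$. Traces are integers, so on any fixed finite set of words they agree with those of $\rho_x$.

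Consider a word in the edges of $S$ that represents $\delta_0\delta_1\delta_2$. It gives an automorphism of $\mu$ with the characteristic polynomial of $-1$. All its eigenvalues on $\bigwedge^2\R^3$ are $+1$, so the equivariant map $\mu:\bigwedge^2\R^3\to\R^3$ vanishes. By \eqref{eq:cocycle}, $a$ is then a representation $\rho:\pi\to\GL_3(\Q)$ close to $\rho_x$. Conjugating by the rational matrix $\frac18\sum_\delta\rho(\delta)\rho_x(\delta)^{-1}$, where $\delta$ runs over the group generated by the $\delta_a$, we may assume that $\rho(\delta_a)=\rho_x(\delta_a)$.

By \eqref{eq:rel1}, $\rho(u_j)$ is block diagonal, with last entry $1$ and with an upper block
$$
\begin{pmatrix}p_j&b_j\\ d_j&p_j\end{pmatrix}
$$
of determinant $1$. Its trace is $3$, so $p_j=1$ and $b_jd_j=0$. The trace of $\rho(u_ju_l)$ is also $3$, so $b_jd_l+b_ld_j=0$. Choose $l$ with $x_l\neq0$. Then $b_l\neq0$, hence $d_l=0$, and hence $d_j=0$ for all $j$.

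Thus $\rho(u_j)=1+b_jE_{01}$, and in the same way $\rho(v_j)=1+b'_jE_{12}$. The vectors $b,b'$ are rational and close to $x$. The relations \eqref{eq:rel2} say that $b'$ is proportional to $b$ and that $\sum q_{jl}b_jb_l'=0$. Therefore $[b]\in V(\Q)$.
\end{proof}

Hilbert's tenth problem over $\Q$ has a negative answer: no algorithm decides whether a polynomial with integer coefficients has a rational zero \cite{OAI,BB}. These preprints are used only in the following corollary.

\begin{corollary}\label{cor:undecidable}
No algorithm takes a finite presentation of a group $\pi$, with its associated closed $4$-manifold, and a representation $\rho:\pi\to\GL_3(\Z[\sqrt2])$, and decides whether the $7$-dimensional groupoid $\G_\rho$ is a limit.
\end{corollary}

\begin{proof}
Let $F(y)$ be an integer polynomial of degree $d\geq1$ in several variables. Let $V$ be the projective hypersurface obtained by homogenizing
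$$
(t^2-2)^d\,F\big(w/(t^2-2)\big),
$$
and let $x$ be its point $(t,w)=(\sqrt2,0)$. The rational points in the affine chart are the points $(t,(t^2-2)y)$ with $t,y$ rational and $F(y)=0$. So $x$ is in the closure of $V(\Q)$ if and only if $F$ has a rational zero. The presentation and the representation $\rho_x$ of Theorem~\ref{thm:universal} are computable from $F$.
\end{proof}

\section{Limits of simply connected manifolds}\label{sec:sc}

Suppose that $\W$ is simply connected, and put $H=H_2(\W;\Z)$ and $L=H^2(\W;\Z)=\Hom(H,\Z)$. We may choose $S$ without nondegenerate edges. A point of $Z(\R)$ is then a bracket $\mu$ together with a homomorphism $c$ from $H$ to the center $\fz$ of $\mu$. A lattice of this point is a lattice $\Lambda\subset N_\mu$ containing $c(H)$, and the first map in \eqref{eq:pi1} is $c$, up to sign. For $z(\G)$ we call the linear extension of $c$ the \textbf{period map}.

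For a compact Lie group $C$ we have $H^2(BC;\Z)=\Hom(C,S^1)$. So restriction along $BK_w\to\W$ turns an element of $L$ into a character of $K_w$. Likewise, a lattice gives homomorphisms
$$
c_w:K_w\longrightarrow\fz/(\Lambda\cap\fz).
$$
Over a finite cyclic subgroup $C\subset K_w$, the extension defined by the lattice is the group of pairs $(n,\kappa)\in N_\mu\times C$ with $n\in\Lambda\,c_w(\kappa)$. Its torsion subgroup is isomorphic to $C\cap\ker c_w$. Hence
\begin{equation}\label{eq:tf}
\Lambda\text{ is torsion-free}\iff c_w\text{ is injective for every }w\in W.
\end{equation}

\begin{theorem}\label{thm:sc}
Let $k\geq1$, and consider conditions (1)--(4) of the third theorem of the Introduction.
\begin{enumerate}
\item[(a)] If (1) holds, then $\G$ is a limit if and only if (2) and (3) hold.
\item[(b)] $\G$ is a limit of simply connected manifolds if and only if (1)--(4) hold.
\end{enumerate}
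\end{theorem}

\begin{proof}
\noindent\textbf{Part (a).} Condition (2) is necessary by \cite[Thm.~2.1]{NT}. Condition (3) follows from Theorem~\ref{thm:main} and \eqref{eq:tf}: take the components of $c_i:H\to\Lambda_i\cap\fz_i$ in a basis, and add zero classes if there are fewer than $k$.

Conversely, assume (2) and (3). By the slice theorem and compactness, it is enough to test \eqref{eq:tf} at finitely many points $w_j$. The groups $K_{w_j}$ are abelian by (3), and their character groups $A_j$ have rank less than $k$ by (2). A tuple $\ell\in L^k=\Hom(H,\Z^k)$ embeds $K_{w_j}$ in $T^k$ exactly when its image generates $A_j$. By Lemma~\ref{lem:sieve} there are tuples $\ell_i$ with this property for all $j$, and integers $q_i\to\infty$, such that $c_i=\ell_i/q_i\to c$. The cocycles $(0,c_i)$ have the torsion-free lattices $q_i^{-1}\Z^k$, which become dense. So $\G$ is a limit.

\smallskip
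\noindent\textbf{Part (b).} Suppose that the approximating manifolds are simply connected. By Theorem~\ref{thm:main} and \eqref{eq:pi1}, $\W$ is simply connected and $\Lambda_i=c_i(H)$. Thus the $\Lambda_i$ are abelian, $\fg$ is abelian, and $b_2(\W)\geq k$. If the period map were an isomorphism, the $\Lambda_i$ would have bases converging to a basis of $\R^k$, and could not become dense. This proves (1) and (4), and part (a) gives (2) and (3).

For the converse we need torsion-free lattices that become dense and satisfy $\Lambda_i=c_i(H)$. If $b_2(\W)>k$, the last assertion of Lemma~\ref{lem:sieve} allows us to take the maps $\ell_i:H\to\Z^k$ above to be surjective.

Let $b_2(\W)=k$. Identify $H$ modulo torsion with $\Z^k$, so that $c$ is a singular $k\times k$ matrix. By (3), $L$ maps onto each $A_j$. Hence for every invertible $c'$ the lattice $c'(\Z^k)$ of $(0,c')$ is torsion-free. It remains to find invertible matrices $c'$, arbitrarily close to $c$, for which this lattice is arbitrarily dense.

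Composing $c$ with a small rotation, we obtain a singular matrix $c''$ near $c$ such that the image of its transpose contains no nonzero integer vector. Given $R>0$, the transpose of $c''$ maps the closed ball of radius $R$ to a compact set disjoint from $\Z^k\setminus\{0\}$. The same is true for every invertible $c'$ close enough to $c''$. The lattice dual to $c'(\Z^k)$ then has no nonzero vector of length at most $R$. By Mahler's transference theorem \cite{Ca}, the covering radius of $c'(\Z^k)$ is at most $C_k/R$, as required.
\end{proof}

\begin{example}
Let $\G_1$ be generated by the Hopf action on $S^3$, and $\G_0$ by the translations of $S^2\times\R$. Both have $\W\simeq S^2$, $k=1$ and trivial isotropy, so both are limits. The period map vanishes for $\G_0$, which is the limit of the Berger spheres. It is an isomorphism for $\G_1$, which is a limit of lens spaces but not of simply connected manifolds.
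\end{example}

\appendix

\section{Appendix}

\subsection{Barycenters}

The following is the center of mass of a nilpotent group, cf.\ \cite{BK}. We include the proof because we need its dependence on the bracket.

\begin{lemma}\label{lem:bary}
Let $x_1,\dots,x_p\in N_\mu$, and let $\tau_1,\dots,\tau_p$ be real numbers with sum $1$. There is a unique $b\in N_\mu$ with $\sum\tau_j\,(b^{-1}x_j)=0$ in $\R^k$. It is a polynomial function of $(\mu,\tau,x)$, and it is equivariant under automorphisms and under left and right translations.
\end{lemma}

\begin{proof}
Put $v(b)=\sum\tau_j\,(b^{-1}x_j)$. For $y\in\fn^{(m)}$ we have
$$
v(by)\equiv v(b)-y\pmod{\fn^{(m+1)}}.
$$
So $k$ iterations of $b\mapsto b\cdot v(b)$, starting from $0$, give a zero of $v$, and this zero is polynomial in the data. If $b$ and $by$ are both zeros, the same congruence shows inductively that $y\in\fn^{(m)}$ for all $m$, so $y=0$. Uniqueness gives equivariance under automorphisms and left translations. A right translation is a composition of these.
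\end{proof}

\subsection{Lattices of arithmetic cocycles}

\begin{lemma}\label{lem:lattice}
Let $(\mu,a,c)\in Z(\Q)$ be arithmetic and let $\varepsilon>0$. There is a lattice $\Lambda\subset N_\mu$ with $N_\mu=\Lambda B_\varepsilon$ that is preserved by the values of $a$ and contains the values of $c$.
\end{lemma}

\begin{proof}
Let $\Gamma\subset\GL_k(\Q)$ be the group generated by the finitely many values of $a$. On a composition factor of $\Q^k$, the image of $\Q\Gamma$ is a simple algebra. The image of $\Q\Gamma$ on the sum of all composition factors is thus semisimple, and its trace form is nondegenerate. This form is integral on the image of $\Z\Gamma$, which is therefore a finitely generated abelian group. So $\Gamma$ preserves an additive lattice in each composition factor.

In an adapted basis, the generators of $\Gamma$ and their inverses are block triangular with integral diagonal blocks. Rescaling the blocks clears the remaining denominators. Hence $\Gamma$ preserves an additive lattice $I\subset\Q^k$. Replacing $I$ by $q^{-1}I$, we may assume that it contains the values of $c$.

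Let $I_j$ be the $\Z$-span of the brackets of length $j$ of elements of $I$. Let $m$ be a common denominator of the Baker--Campbell--Hausdorff coefficients up to degree $k$, and put
$$
\Lambda(I)=\sum_{j=1}^k m^{1-j}I_j .
$$
This is a $\Gamma$-invariant additive lattice with $[\Lambda(I),\Lambda(I)]\subset m\Lambda(I)$. So it is a discrete subgroup of $N_\mu$, and it is cocompact because it spans $\R^k$. Write $N_\mu=\Lambda(I)\,C$ with $C$ compact. For large $q$ we have $C\subset(q^{-1}I)B_\varepsilon$, and $\Lambda=\Lambda(q^{-1}I)$ has the required properties.
\end{proof}

\subsection{Generating tuples}

\begin{lemma}\label{lem:sieve}
Let $L$ be a free abelian group of finite rank $b$, with finitely many homomorphisms $L\to A_j$ to finitely generated abelian groups of rank less than $k$. Call $\ell\in L^k$ \emph{good} if its image generates every $A_j$, and suppose that a good tuple exists. Then every $c\in(L\otimes\R)^k$ is a limit of tuples $\ell_i/q_i$, with $\ell_i$ good and $q_i\to\infty$. If $b>k$, each $\ell_i$ can be chosen to be a basis of a direct summand of $L$.
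\end{lemma}

\begin{proof}
Let $\ell^0$ be good. If $b>k$, replace it by a basis of a direct summand of rank $k$ that contains its entries; this tuple is still good. Let $D\subset(L\otimes\C)^k$ consist of the tuples that fail to span some $A_j\otimes\C$, together with the linearly dependent tuples if $b>k$. It is a finite union of determinantal varieties of codimension at least two, and $\ell^0\notin D$. The directions $v$ for which the line $\ell^0+\C v$ meets $D$ therefore lie in a proper subvariety. So it suffices to treat $c=v/d$, where $v\in L^k$ is not such a direction and $d$ is a positive integer.

For each of these determinantal varieties, the defining maximal minors of $\ell^0+tv$ are polynomials in $\Z[t]$ with no common complex zero. They generate an ideal that contains a positive integer. Let $\Delta$ be a positive common multiple of these integers and of the orders of the torsion subgroups of the $A_j$. Put $\ell_i=\ell^0+i\Delta v$.

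Let $p$ be a prime. If $p$ divides $\Delta$, then $\ell_i\equiv\ell^0$ modulo $p$. If not, each of the matrices in question has a maximal minor that is nonzero modulo $p$. In both cases $\ell_i$ generates every $A_j/pA_j$, and it is linearly independent modulo $p$ if $b>k$. Since this holds for all $p$, the tuple $\ell_i$ has the required properties. Finally, $\ell_i/(i\Delta d)\to c$.
\end{proof}

\begin{footnotesize}
\begin{thebibliography}{99}

\bibitem{BS} J. Baez, D. Stevenson, The classifying space of a topological 2-group, in \emph{Algebraic Topology}, Abel Symp. 4, Springer, 2009.

\bibitem{BB} M. Bhargava, A. Burungale, A Diophantine definition of $\Z$ in $\Q$, arXiv:2611.16130.

\bibitem{BBF} V. Blanco, M. Bullejos, E. Faro, Categorical non-abelian cohomology and the Schreier theory of groupoids, \emph{Math. Z.} 251 (2005).

\bibitem{Br} L. Breen, Bitorseurs et cohomologie non ab\'elienne, in \emph{The Grothendieck Festschrift I}, Birkh\"auser, 1990.

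\bibitem{BK} P. Buser, H. Karcher, \emph{Gromov's almost flat manifolds}, Ast\'erisque 81 (1981).

\bibitem{CR} Q. Cai, X. Rong, Collapsing construction with nilpotent structures, \emph{Geom. Funct. Anal.} 18 (2009).

\bibitem{Ca} J. W. S. Cassels, \emph{An Introduction to the Geometry of Numbers}, Springer, 1959.

\bibitem{CFG} J. Cheeger, K. Fukaya, M. Gromov, Nilpotent structures and invariant metrics on collapsed manifolds, \emph{J. Amer. Math. Soc.} 5 (1992), 327--372.

\bibitem{CG} J. Cheeger, M. Gromov, Collapsing Riemannian manifolds while keeping their curvature bounded I, \emph{J. Differential Geom.} 23 (1986).

\bibitem{Cr} M. Crainic, Differentiable and algebroid cohomology, van Est isomorphisms, and characteristic classes, \emph{Comment. Math. Helv.} 78 (2003).

\bibitem{F88} K. Fukaya, A boundary of the set of the Riemannian manifolds with bounded curvatures and diameters, \emph{J. Differential Geom.} 28 (1988).

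\bibitem{F89} K. Fukaya, Collapsing Riemannian manifolds to ones with lower dimension II, \emph{J. Math. Soc. Japan} 41 (1989).

\bibitem{Gr} M. Gromov, \emph{Metric Structures for Riemannian and Non-Riemannian Spaces}, Birkh\"auser, 1999.

\bibitem{L07} J. Lott, On the long-time behavior of type-III Ricci flow solutions, \emph{Math. Ann.} 339 (2007).

\bibitem{L10} J. Lott, Dimensional reduction and the long-time behavior of Ricci flow, \emph{Comment. Math. Helv.} 85 (2010).

\bibitem{NT} A. Naber, G. Tian, Geometric structures of collapsing Riemannian manifolds I, arXiv:0804.2275.

\bibitem{OAI} OpenAI, Hilbert's tenth problem over the rational numbers, preprint, 2026, github.com/openai/math.

\bibitem{Pe} A. Petrunin, Some applications of collapsing with bounded curvature, \emph{Proc. ICM Beijing 2002}, Vol. II; arXiv:math/0304266.

\bibitem{PT} A. Petrunin, W. Tuschmann, Diffeomorphism finiteness, positive pinching, and second homotopy, \emph{Geom. Funct. Anal.} 9 (1999), 736--774.

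\bibitem{Ra} M. S. Raghunathan, \emph{Discrete Subgroups of Lie Groups}, Springer, 1972.

\bibitem{Re} M. Reineke, Every projective variety is a quiver Grassmannian, \emph{Algebr. Represent. Theory} 16 (2013).

\bibitem{Sa} \'E. Salem, Riemannian foliations and pseudogroups of isometries, Appendix D in P. Molino, \emph{Riemannian Foliations}, Birkh\"auser, 1988.

\bibitem{Ta} M. Taylor, Existence and regularity of isometries, \emph{Trans. Amer. Math. Soc.} 358 (2006).

\end{thebibliography}
\end{footnotesize}

\end{document}
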